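\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\pf}{\par\noindent{\bf Proof:}\par}
\newcommand{\qed}{\par\noindent$\Box$\par\medskip}
\newcommand{\pfof}[1]{\par\bigskip\noindent{\bf Proof of Theorem \ref{#1}.}\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\Large Decay and Cardinality of\\[2mm] Maximal Orthogonal Families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Two sequences $x,y\in\rr^\om$ are \emph{orthogonal} when the series
$$(x,y)=\sum_{n<\om}x(n)y(n)$$
converges to $0$. An \emph{orthogonal family} is a set of nonzero, pairwise
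orthogonal sequences. It is \emph{maximal} if no nonzero sequence is
orthogonal to all of its members.

An orthogonal family inside $l_2$ is countable. Miller and Stepr\=ans
\cite[Theorem 1]{MS} constructed one of size $\cc$ which lies in $l_p$ for
every $p>2$. They also proved that a perfect family found by Kunen, which has
unbounded members, is maximal \cite[Theorem 2]{MS}. Our first result gives
one family with both properties, and with the best possible rate of decay.
Call $a\in\rr^\om$ an \emph{envelope} if $a(n)>0$ for all $n$ and
$$\sum_{n<\om}a(n)^2=\infty.$$

\begin{theorem}\label{perfect}
For every envelope $a$ there is a maximal orthogonal family $P$, homeomorphic
to the Cantor set, such that each $x\in P$ satisfies $|x(n)|\le a(n)$ for all
but finitely many $n$.
\end{theorem}

The choice $a(n)=(n+1)^{-1/2}$ puts $P$ inside $l_p$ for all $p>2$. For
$a\in l_2$ the conclusion is false, since $P$ would lie in $l_2$.

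The same decay can be achieved in every cardinality in which a maximal family
exists at all. Abian asked what these cardinalities are, and Kunen asked
whether each of them is realized by a family with almost disjoint supports
\cite[Question 3]{MS}. This means that for distinct members $x,y$ the product
$x(n)y(n)$ is nonzero only finitely often. The next theorem characterizes the
cardinalities and answers Kunen's question affirmatively. A \emph{graph} is a
symmetric irreflexive relation, and a \emph{clique} is a set of pairwise
adjacent points.

\begin{theorem}\label{char}
For an infinite cardinal $\ka$ the following are equivalent.
\begin{enumerate}
\item[(a)] There is a maximal orthogonal family of size $\ka$.
\item[(b)] For every envelope $a$ there is a maximal orthogonal family $F$ of
size $\ka$ with almost disjoint supports such that $|x(n)|\le a(n)$ for all
$x\in F$ and all $n$.
\item[(c)] Some subset of $2^\om$ of size $\ka$ is an intersection of at most
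$\ka$ many $F_\sigma$ sets.
\item[(d)] Some $F_\sigma$ graph on $2^\om$ has a maximal clique of size $\ka$.
\end{enumerate}
\end{theorem}

Let $S$ be the set of cardinals satisfying these conditions. It contains
$\om$ and $\cc$. Question 1 of \cite{MS}, also due to Abian, is whether
$\om_1\notin S$ is consistent, and what the situation is under MA or PFA.

\begin{theorem}\label{zfc}
(ZFC)
\begin{enumerate}
\item[(a)] There is a maximal orthogonal family of size $\om_1$. It can be
taken to have almost disjoint supports and to lie in $l_p$ for all $p>2$.
\item[(b)] The size of every infinite maximal almost disjoint family of
subsets of $\om$ belongs to $S$.
\item[(c)] A singular cardinal which is a limit of members of $S$ belongs
to $S$.
\end{enumerate}
\end{theorem}

Question 2 of \cite{MS} asks whether maximal orthogonal families and MAD
families have the same uncountable cardinalities. Part (b) gives one
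inclusion. By part (a) the other fails under MA$+\neg$CH, where all infinite
MAD families have size $\cc$.

Part (a) contradicts the published answer to Abian's question. The theorem of
Shelah \cite{S2} states that under MA($\sigma$-centered) every uncountable
maximal orthogonal family has size $\cc$. Its proof has the following gap (we
refer to the arXiv text). Given an uncountable orthogonal family $X$, it uses
conditions $\pair{\mathcal V,W,\eta}$, where $\mathcal V$ is a basic open set,
$W\subseteq X$ is finite, and uncountably many $x\in X\cap\mathcal V$ satisfy
$$\Bigl|\sum_{i\le k}w(i)x(i)\Bigr|<\eta$$
for all $w\in W$ and all $k$ beyond the length of $\mathcal V$. This order is
said to be $\sigma$-centered because conditions with the same $\mathcal V$ and
$\eta$ can be amalgamated by taking the union of their sets $W$. But the
corresponding uncountable sets may be disjoint, and then the amalgam is not a
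condition.\footnote{Each member of Kunen's family begins with $1,1$ or with
$1,-1$. Let $X$ consist of $\om_1$ members of each kind, let
$\mathcal V=\{x:\frac12<x(0)<\frac32\}$, and let $\eta=1$. For $W=\{w\}$ the
displayed inequality holds for all $k\ge1$ exactly when $x$ and $w$ are of
opposite kinds. So every singleton $W$ gives a condition, while a set $W$
containing both kinds does not.}

The earlier result of Miller and Stepr\=ans \cite[Theorem 5]{MS} is not
affected. It says that under MA$_\ka$($\sigma$-centered) an orthogonal family
of size at most $\ka$ with finitely many members in $l_2$ is not maximal.
Theorem \ref{zfc} shows that the restriction on $l_2$ cannot be removed.

In the Cohen model $S=\{\om,\om_1,\cc\}$, and in another ccc extension $S$
contains all infinite cardinals up to $\cc$ \cite[Theorems 3 and 4]{MS}. In
the absence of large cardinals, Martin's Axiom implies the second pattern.

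\begin{theorem}\label{ma}
Let $\ka$ be the least infinite cardinal not in $S$. If
MA$_\lambda$($\sigma$-centered) holds for all $\lambda<\ka$, then $\ka$ is
weakly inaccessible and has the tree property.

Hence, if MA($\sigma$-centered) holds and no cardinal $\le\cc$ is weakly
inaccessible, then there are maximal orthogonal families of all infinite
cardinalities $\le\cc$.
\end{theorem}

This covers PFA, which implies MA and $\cc=\om_2$. A restriction on large
cardinals is needed in Theorem \ref{ma}, and its strength can be computed
exactly.

\begin{theorem}\label{wc}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item[(a)] There is a weakly compact cardinal.
\item[(b)] MA holds, and for some infinite $\ka\le\cc$ there is no maximal
orthogonal family of size $\ka$.
\end{enumerate}
\end{theorem}

\bigskip
\begin{center}
The Proofs
\end{center}

We write $\|\cdot\|$ for the $l_2$ norm. For finite $I\subseteq\om$ we
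identify $\rr^I$ with the space of sequences vanishing off $I$.

\pfof{perfect}

We build a tree like those in \cite[Theorems 2 and 7(b)]{MS}, and then rotate
the coordinates in finite blocks.

The $n$th level $T_n$ of the tree $T\subseteq\rr^{<\om}$ will be an orthogonal
basis of $\rr^n$. To \emph{split} $s\in T_n$ with weight $\delta>0$ is to put
$$T_{n+1}=\{t\cat0:t\in T_n,\ t\ne s\}\cup
\{s\cat\delta,\ s\cat(-\|s\|^2/\delta)\}.$$
This is again an orthogonal basis. Along with $T$ we construct a distinguished
branch $\sigma$, consecutive intervals $I_0,I_1,\dots$ which partition $\om$,
and an orthonormal basis $\{v_n:n\in I_k\}$ of each $\rr^{I_k}$.

Start with $I_0=\{0,1\}$ and the standard basis $v_0,v_1$. Let
$T_2=\{\pair{1,1},\pair{1,-1}\}$ and $\sigma\res2=\pair{1,1}$.

At stage $k\ge1$ let $m$ be the first integer not yet covered by an interval.
Among the members of $T_m$ other than $\sigma\res m$, let $s_k$ be one whose
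last nonzero entry comes earliest. As $a\notin l_2$, there is an interval
$I_k=[m,m')$ with $m'\ge m+2$ and $\|a\res I_k\|\ge\|s_k\|$. Put
$$v_m=\frac{a\res I_k}{\|a\res I_k\|}$$
and extend this vector to an orthonormal basis of $\rr^{I_k}$. Choose
$\delta_k>0$ so that
$$|I_k|\,\delta_k\le\min_{n\in I_k}a(n)\qquad\text{and}\qquad
|I_k|\,\delta_k\|s_k\|\le\frac1k.$$
At level $m$, split $s_k$ with weight $\|s_k\|$ and put $\sigma(m)=0$. At each
level $n$ with $m<n<m'$, split $\sigma\res n$ with weight $\delta_k$ and put
$\sigma(n)=\delta_k$.

The branch $\sigma$ splits at every stage. Any other node is continued by
zeros until it is split. This happens after finitely many stages, since only
finitely many nodes are ahead of it in the order used to choose $s_k$, and
nodes created by later splittings come behind it. So the set $[T]$ of branches
is a Cantor set. The map
$$Uc=\sum_n c(n)v_n$$
is a linear homeomorphism of $\rr^\om$ and an isometry on each $\rr^{I_k}$.
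Let $P=\{Uc:c\in[T]\}$.

First we check the decay. For $k\ge1$ and $n\in I_k$ we have
$|U\sigma(n)|\le|I_k|\delta_k\le a(n)$. If $c$ is another branch and $k$ is
large, then $Uc\res I_k$ is $0$ or $\pm\|s_k\|v_{\min I_k}$, and so it is
bounded by $a$.

Next let $c\ne d$ be branches. Then $(c\res n,d\res n)=0$ for all large $n$,
so the partial sums of $(Uc,Ud)$ vanish at the end of $I_k$ for all large $k$.
If neither branch is $\sigma$, then for each large $k$ one of $Uc,Ud$ vanishes
on $I_k$. If one of them is $\sigma$, then for large $k$ the Cauchy--Schwarz
inequality gives
$$\sum_{n\in I_k}|Uc(n)\,Ud(n)|\le|I_k|\,\delta_k\|s_k\|\le\frac1k.$$
In both cases $Uc$ and $Ud$ are orthogonal.

Maximality follows as in \cite[Theorem 2]{MS}. Given $z\ne0$, find $n$ and
$t\in T_n$ with $(t,z\res n)\ne0$. Changing the sign of $z$, assume that this
number is positive. Every node has an immediate successor ending in a number
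$\ge0$ and one ending in a number $\le0$. So there is a branch $c\supseteq t$
with $c(j)z(j)\ge0$ for all $j\ge n$. At the end of every late block, the
partial sum of $(Uc,Uz)$ is at least $(t,z\res n)$. Thus $Uz$ is not
orthogonal to $Uc$. As $U$ is onto, $P$ is maximal.
\qed

\pfof{char}

Let $\Gamma_\ka$ be the class of subsets of Polish spaces which are
intersections of at most $\ka$ many $F_\sigma$ sets. It is closed under finite
unions, intersections of $\ka$ sets, and continuous preimages. A
\emph{$\ka$-witness} is a member of $\Gamma_\ka$ of size $\ka$.

\begin{lemma}\label{polish}
If some Polish space contains a $\ka$-witness, then so does $2^\om$.
\end{lemma}
\pf
Every Polish space is a continuous one-to-one image of a closed subset of
$\om^\om$ \cite[7.9]{K}, so there is a $\ka$-witness $X\subseteq\om^\om$.
Identify $\om^\om$ with $2^\om\setminus Q$, where $Q$ is countable. If $H$ is
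$F_\sigma$ in $\om^\om$, then $H\cup Q$ is $F_\sigma$ in $2^\om$. Hence
$X\cup Q$ is a $\ka$-witness in $2^\om$.
\qed

The implication (b)$\Rightarrow$(a) is trivial.

For (a)$\Rightarrow$(c), let $F$ be a maximal orthogonal family of size $\ka$.
For $x\in F$ and $m\ge1$ the set
$$\{x\}\cup\Bigl\{y\in\rr^\om:\exists N\ \forall n\ge N\
\Bigl|\sum_{i<n}x(i)y(i)\Bigr|\le\frac1m\Bigr\}$$
is $F_\sigma$. The intersection of all these sets is $F\cup\{0\}$. Now apply
Lemma \ref{polish}.

For (c)$\Rightarrow$(d), fix an $F_\sigma$ set $H\subseteq2^\om\times2^\om$
whose sections $H_c$ run through all $F_\sigma$ subsets of $2^\om$
\cite[22.3]{K}. Given a $\ka$-witness $X\subseteq2^\om$, choose $c_x$ for
$x\in X$ so that $X=\bigcap_{x\in X}H_{c_x}$. Declare $\pair{x,c}$ and
$\pair{y,d}$ adjacent if
$$x\ne y,\qquad x\in H_d,\qquad y\in H_c.$$
This is an $F_\sigma$ graph on $2^\om\times2^\om\cong2^\om$, and
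$\{\pair{x,c_x}:x\in X\}$ is a clique. If $\pair{y,d}$ were adjacent to all
its members, then $y$ would belong to $X$ and differ from every $x\in X$. So
the clique is maximal.

It remains to prove (d)$\Rightarrow$(b). Fix an $F_\sigma$ graph $G$ on
$2^\om$ and a maximal clique $X$ of size $\ka$. For $s\in2^{<\om}$ let
$[s]=\{x\in2^\om:s\subseteq x\}$, and let $1_s$ be the indicator function of
$[s]$.

The plan is to attach a sequence $u_x$ to every $x\in X$. Countably many
finitely supported vectors will force any sequence $w$ orthogonal to them to
come from a finitely additive measure on the clopen sets. If $w\ne0$, that
measure is not too small near some point $y$. When $x$ is not adjacent to $y$,
the terms of $(u_x,w)$ will then be unbounded.

\begin{lemma}\label{conflict}
There are reflexive symmetric relations $E_k$ on $2^k$ such that, for all
$x,y\in2^\om$,
$$\pair{x,y}\in G\quad\text{iff}\quad
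\pair{x\res k,y\res k}\in E_k\text{ for only finitely many }k.$$
\end{lemma}
\pf
Write $G=\bigcup_nC_n$ with each $C_n$ closed and symmetric. For $s,t\in2^k$
let $m(s,t)$ be the least $n<k$ such that $C_n$ meets $[s]\times[t]$, and let
$m(s,t)=k$ if there is none. The sequence $m(x\res k,y\res k)$ is
nondecreasing in $k$. Since the $C_n$ are closed, it is bounded exactly when
$\pair{x,y}\in G$. Put $\pair{s,t}$ in $E_k$ if $s=t$, or if $k>0$ and
$$m(s,t)>m(s\res(k-1),t\res(k-1)).$$
This gives the equivalence for $x\ne y$. For $x=y$ both sides are false.
\qed

For $s\in2^k$ let $d(s)$ be the number of $t$ with $\pair{s,t}\in E_k$. Define
$h_r>0$ by recursion on $r\in2^{<\om}$:
\begin{equation}\label{weights}
h_r^2=\sum_{s\subseteq r}4^{|s|+1}d(s)+\sum_{s\subsetneq r}h_s^2.
\end{equation}
Consider the following indexed collection of functions on $2^\om$:
\begin{align*}
\varphi^{\pm}_{s,t}&=2^k(1_s\pm1_t) &&(k<\om,\ \pair{s,t}\in E_k),\\
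\psi_s&=h_s(1_{s\cat0}-1_{s\cat1}) &&(s\in2^{<\om}).
\end{align*}
The $\psi_s$ provide the same cancellation as the weights in Kunen's tree.
Enumerate the indices in type $\om$, call the resulting list of functions
$\pair{f_i:i<\om}$, and put
$$u_x(i)=f_i(x).$$
Since $\varphi^+_{s,s}=2^{|s|+1}1_s$, every $u_x$ has infinite support, and
the $f_i$ have the same linear span as the functions $1_s$.

\begin{lemma}\label{orth}
If $\pair{x,y}\in G$, then $u_x$ and $u_y$ have almost disjoint supports and
are orthogonal.
\end{lemma}
\pf
Let $r$ be the longest common initial segment of $x$ and $y$. The product
$\psi_s(x)\psi_s(y)$ equals $h_s^2$ for $s\subsetneq r$, equals $-h_r^2$ for
$s=r$, and vanishes otherwise. If $\pair{s,t}\in E_k$ and
$\varphi^\pm_{s,t}(x)\varphi^\pm_{s,t}(y)\ne0$, then both $x\res k$ and
$y\res k$ belong to $\{s,t\}$, so $\pair{x\res k,y\res k}\in E_k$. This
happens for only finitely many $k$. Thus the supports are almost disjoint,
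and $(u_x,u_y)$ is a finite sum.

For $\pair{s,t}\in E_k$ we have
$$\varphi^+_{s,t}(x)\varphi^+_{s,t}(y)+\varphi^-_{s,t}(x)\varphi^-_{s,t}(y)
=2\cdot4^k\bigl(1_s(x)1_s(y)+1_t(x)1_t(y)\bigr).$$
As $E_k$ is symmetric, the sum of these expressions over $E_k$ is
$4^{k+1}d(r\res k)$ if $k\le|r|$, and is $0$ if $k>|r|$. Therefore, by
(\ref{weights}),
$$(u_x,u_y)=\sum_{s\subseteq r}4^{|s|+1}d(s)+\sum_{s\subsetneq r}h_s^2-h_r^2=0.$$
\qed

Let $K$ be the space of finitely supported $b\in\rr^\om$ such that
$\sum_ib(i)f_i$ is the zero function. It has countable dimension, so the
Gram--Schmidt process gives a countable orthogonal family $B$ whose linear
span is $K$. Scale its members to have norm $1$. For $b\in B$ and any $x$ we
have $(b,u_x)=\sum_ib(i)f_i(x)=0$. By Lemma \ref{orth},
$$F=B\cup\{u_x:x\in X\}$$
is an orthogonal family of size $\ka$ with almost disjoint supports.

\begin{lemma}\label{max}
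$F$ is maximal.
\end{lemma}
\pf
Suppose that $w\ne0$ is orthogonal to every member of $B$, and hence of $K$.
Then $\Lambda(f_i)=w(i)$ determines a well-defined nonzero linear functional
on the span of the $f_i$. Put $\mu(s)=\Lambda(1_s)$ and fix $r$ with
$\mu(r)\ne0$. Since $\mu(s)=\mu(s\cat0)+\mu(s\cat1)$, there is $y\in[r]$ with
$$|\mu(y\res k)|\ge2^{-k}|\mu(r)|\qquad\text{for all }k\ge|r|.$$
As $X$ is a maximal clique, some $x\in X$ is not adjacent to $y$. (If
$y\in X$, take $x=y$.) By Lemma \ref{conflict} there are infinitely many
$k\ge|r|$ for which $s=x\res k$ and $t=y\res k$ satisfy $\pair{s,t}\in E_k$.

Fix such a $k$. If $s\ne t$, then the coordinates belonging to
$\varphi^+_{s,t}$ and $\varphi^-_{s,t}$ contribute to the series $(u_x,w)$ the
two terms
$$4^k(\mu(s)+\mu(t))\qquad\text{and}\qquad4^k(\mu(s)-\mu(t)).$$
If $s=t$, then the first of these coordinates contributes $4^{k+1}\mu(t)$. In
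either case there is a term of absolute value at least
$4^k|\mu(t)|\ge2^k|\mu(r)|$. So the terms of $(u_x,w)$ are unbounded, and $w$
is not orthogonal to $u_x$.
\qed

Finally let $a$ be an envelope. As in \cite[Theorem 1]{MS}, we spread each
coordinate over a block. Let $M_i=1+\max|f_i|$, so that $|u(i)|\le M_i$ for
all $u\in F$. Partition $\om$ into consecutive finite intervals $J_i$ with
$\|a\res J_i\|\ge M_i$. Put
$$v_i=\frac{a\res J_i}{\|a\res J_i\|}\qquad\text{and}\qquad
\tilde z=\sum_iz(i)v_i\quad\text{for }z\in\rr^\om.$$
Let $B_i$ be an orthogonal basis of the orthogonal complement of $v_i$ in
$\rr^{J_i}$, scaled so that its members are bounded in absolute value by $a$.
Then
$$\tilde F=\{\tilde u:u\in F\}\cup\bigcup_iB_i$$
is an orthogonal family of size $\ka$ with almost disjoint supports, and all
its members are bounded in absolute value by $a$. A sequence orthogonal to all
the $B_i$ has the form $\tilde z$, and the partial sums of $(z,u)$ form a
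subsequence of those of $(\tilde z,\tilde u)$. So if $\tilde z$ is orthogonal
to all of $\tilde F$, then $z=0$ by Lemma \ref{max}. This proves Theorem
\ref{char}.
\qed

Remark. Finitely supported members cannot in general be avoided in (b). Assume
MA$_\ka$($\sigma$-centered), and let $F$ consist of at most $\ka$ sequences
with infinite, almost disjoint supports. We use a simple form of the order in
\cite[Theorem 5]{MS}. A condition is a pair $\pair{s,R}$, where $s$ is a
finite rational sequence beginning with $1$ and $R$ is a finite set of pairs
$\pair{x,\epsilon}$ with $x\in F$ and $|(s,x\res|s|)|<\epsilon$. An extension
$\pair{t,R'}$ must satisfy $t\supseteq s$ and $R'\supseteq R$, and
$\pair{t\res n,R}$ must be a condition for $|s|\le n\le|t|$. This order is
$\sigma$-centered. Any $\pair{x,\epsilon}$ with $\epsilon>0$ can be added to
$R$: continue $s$ by zeros up to a coordinate at which $x$ is nonzero and the
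other sequences mentioned in $R$ vanish, and put a suitable rational there.
A sufficiently generic filter yields a nonzero sequence orthogonal to all
of $F$.

\pfof{zfc}

(a) We use a graph based on Sierpi\'nski's covering of $\om_1\times\om_1$ by
countably many functions and their inverses. For $F_\sigma$ sets and
continuous functions with such properties, see Shelah \cite{S1} and Kubi\'s
and Vejnar \cite{KV}.

Identify $2^\om$ with $(2^\om)^\om$, so that each $x$ has columns
$x_0,x_1,\dots$ in $2^\om$. Join two distinct points if one is a column of the
other. This is an $F_\sigma$ graph. By Zorn's Lemma it has a maximal clique
$X$.

If $X$ were countable, there would be continuum many points having all members
of $X$ among their columns, and any such point outside $X$ would extend the
clique. If $|X|>\om_1$, take $Y\subseteq X$ of size $\om_1$ and a point
$x\in X\setminus Y$ which is not a column of any member of $Y$. Then every
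member of $Y$ is a column of $x$, which is impossible. So $|X|=\om_1$, and
Theorem \ref{char} applies, with $a(n)=(n+1)^{-1/2}$.

(b) If $\mathcal A$ is an infinite MAD family, then
$$\mathcal A\cup[\om]^{<\om}=\bigcap_{A\in\mathcal A}
\bigl(\{A\}\cup\{C\subseteq\om:A\cap C\text{ is finite}\}\bigr)$$
is an $|\mathcal A|$-witness.

(c) This is the analogue of a result of Hechler \cite{H} on MAD families. Let
$\ka$ be singular and a limit of members of $S$. Choose $\lambda\in S$ with
$\mathrm{cof}(\ka)\le\lambda<\ka$ and a $\lambda$-witness $W\subseteq2^\om$.
For $w\in W$ choose a $\ka_w$-witness $X_w\subseteq2^\om$, where the cardinals
$\ka_w<\ka$ have supremum $\ka$. Then
$$\bigcup_{w\in W}\{w\}\times X_w=(W\times2^\om)\cap
\bigcap_{w\in W}\{\pair{x,y}:x\ne w\text{ or }y\in X_w\}$$
is a $\ka$-witness.
\qed

\pfof{ma}

We first code functions on small sets by points of a Polish space. Let
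$Z\cong\om^\om$ be the space of all sequences of clopen subsets of $2^\om$.
Fix $\pi:\om\to\om$ taking every value infinitely often. For $z\in Z$ and
$x,y\in2^\om$ write $z*x=y$ if
$$x\in z(n)\iff y(\pi(n))=1\qquad\text{for all but finitely many }n.$$
There is at most one such $y$, so $*$ is a partial function. Its graph is
$F_\sigma$.

Projection along a compact factor preserves $F_\sigma$ sets. So if a partial
function from a Polish space into a compact metric space has an $F_\sigma$
graph, then preimages of $F_\sigma$ sets under it are $F_\sigma$, and
preimages of sets in $\Gamma_\lambda$ are in $\Gamma_\lambda$.

The next lemma is a standard use of Martin's Axiom. Related coding principles
appear in Miller \cite{M}.

\begin{lemma}\label{code}
(MA$_\lambda$($\sigma$-centered)) If $Y\subseteq2^\om$, $|Y|\le\lambda$ and
$f:Y\to2^\om$, then there is $z\in Z$ with $z*x=f(x)$ for all $x\in Y$.
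\end{lemma}
\pf
A condition is a pair $\pair{p,A}$, where $p$ is a finite sequence of clopen
sets and $A\subseteq Y$ is finite. Let $\pair{q,A'}\le\pair{p,A}$ if
$q\supseteq p$, $A'\supseteq A$, and
$$x\in q(n)\iff f(x)(\pi(n))=1$$
whenever $x\in A$ and $|p|\le n<|q|$. Finitely many conditions with the same
$p$ have a common extension, so the order is $\sigma$-centered. Any point of
$Y$ can be added to $A$. Also $p$ can always be lengthened, because disjoint
finite sets are separated by a clopen set. A filter meeting these dense sets
gives $z$.
\qed

\begin{lemma}\label{small}
(MA$_\lambda$($\sigma$-centered)) If $\lambda\in S$, then every subset of
$2^\om$, of $2^\om\times2^\om$ or of $Z$ which has size at most $\lambda$
belongs to $\Gamma_\lambda$.
\end{lemma}
\pf
The last two spaces embed in the first, so let $Y\subseteq2^\om$ with
$|Y|\le\lambda$. Take a $\lambda$-witness $W\subseteq2^\om$ and an injection
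$f:Y\to W$. Apply Lemma \ref{code} to $f$ and to $f^{-1}$ to get $z$ and $z'$.
Let
$$Y'=\{x:z*x\in W\}\cap\{x:\exists y\ (z*x=y\text{ and }z'*y=x)\}.$$
The first set on the right is in $\Gamma_\lambda$ and the second is
$F_\sigma$. Moreover $Y\subseteq Y'$, and $x\mapsto z*x$ maps $Y'$ injectively
into $W$. Thus $Y$ is obtained from $Y'$ by deleting at most $\lambda$ points,
that is, by intersecting it with at most $\lambda$ open sets.
\qed

Now let $\ka$ be as in Theorem \ref{ma}. It is uncountable, and it is regular
by Theorem \ref{zfc}(c). The hypothesis on MA implies $\ka\le\cc$.

\medskip

Claim. Let $A_\beta$, for $\beta<\ka$, be sets of size less than $\ka$, and
let $R_{\beta\gamma}\subseteq A_\beta\times A_\gamma$ for $\beta<\gamma<\ka$.
Call $t\in\prod_{\beta<\alpha}A_\beta$ a \emph{solution of length $\alpha$} if
$\pair{t(\beta),t(\gamma)}\in R_{\beta\gamma}$ for all $\beta<\gamma<\alpha$.
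If there are solutions of all lengths less than $\ka$, then there is one of
length $\ka$.

\medskip

Suppose not. We may assume that $A_\beta\subseteq2^\om$. Choose distinct
$r_\beta\in2^\om$ for $\beta<\ka$, and put
$$D_\gamma=\{z\in Z:\pair{z*r_\beta,\,z*r_\gamma}\in R_{\beta\gamma}
\text{ for all }\beta<\gamma\}.$$
Here the values of $*$ are required to be defined. By Lemma \ref{small} each
$R_{\beta\gamma}$ is in $\Gamma_\ka$, and hence so is each $D_\gamma$. By
Lemma \ref{code} we can choose $z_\alpha\in\bigcap_{\gamma<\alpha}D_\gamma$
for every $\alpha<\ka$. On the other hand
$\bigcap_{\gamma<\ka}D_\gamma=\emptyset$, since there is no solution of length
$\ka$. It follows that
$$\{z_\alpha:\alpha<\ka\}=\bigcap_{\gamma<\ka}
\bigl(D_\gamma\cup\{z_\alpha:\alpha\le\gamma\}\bigr).$$
By Lemma \ref{small} this set is in $\Gamma_\ka$. No point equals $z_\alpha$
for cofinally many $\alpha$, so by regularity the set has size $\ka$. Lemma
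\ref{polish} now gives $\ka\in S$, a contradiction. The Claim is proved.

\medskip

If $\ka=\lambda^+$, apply the Claim with $A_\beta=\lambda$ and with each
$R_{\beta\gamma}$ the relation $\ne$. This gives an injection of $\ka$ into
$\lambda$, which is absurd. So $\ka$ is weakly inaccessible. Given a tree of
height $\ka$ with levels of size less than $\ka$, let $A_\beta$ be its
$\beta$th level and let $R_{\beta\gamma}$ be the tree order. The Claim gives a
cofinal branch.
\qed

\pfof{wc}

Assume (b). The least infinite cardinal outside $S$ is at most $\cc$, so by
Theorem \ref{ma} it is regular and has the tree property. By a theorem of
Silver (see \cite{Mi}), an uncountable regular cardinal with the tree property
is weakly compact in $L$. Hence $L$ satisfies (a).

For the converse assume that $V=L$ and that $\ka$ is weakly compact. We use
the following standard consequence of weak compactness (see
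\cite[Section 16]{C}). For every $A\in H_{\ka^+}$ there are transitive models
$M,N$ of ZFC without the power set axiom, of size $\ka$ and closed under
sequences of length less than $\ka$, with $A,\ka\in M$, and there is an
elementary embedding $j:M\to N$ with critical point $\ka$.

The next lemma adapts the way in which Shelah \cite{S3} destroys MAD families
by taking ultrapowers of ccc orders. Elements of $\rr^\om$ are coded by
subsets of $\om$, and nice names refer to these codes.

\begin{lemma}\label{kill}
Let $\po$ be a ccc order of size at most $\ka$, and let $\tau_\alpha$, for
$\alpha<\ka$, be nice $\po$-names for elements of $\rr^\om$. Then $\po$ is a
complete suborder of a ccc order $\po'$ of size at most $\ka$ which forces the
following: if the $\tau_\alpha$ are nonzero and pairwise orthogonal, then some
nonzero sequence is orthogonal to all of them.
\end{lemma}
\pf
Assume that the underlying set of $\po$ is contained in $\ka$. Take
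$j:M\to N$ as above, with $\po$ and $\pair{\tau_\alpha:\alpha<\ka}$ in $M$,
and let $\po'=j(\po)$. This order has size at most $\ka$. It is ccc in $N$,
and hence in $V$, because $N$ is closed under $\om_1$-sequences.

Conditions of $\po$, antichains of $\po$ and the names $\tau_\alpha$ all
belong to $V_\ka\subseteq M$, and are fixed by $j$. By elementarity, $\po$ is a
suborder of $\po'$ with the same incompatibility relation, and its maximal
antichains remain maximal. So it is a complete suborder.

The sequence $j(\pair{\tau_\alpha:\alpha<\ka})$ has length $j(\ka)>\ka$ and
begins with the $\tau_\alpha$. Let $\tau$ be its term with index $\ka$. The
forcing relation for Borel statements about names for reals is absolute
between $V$ and each of $M$ and $N$. So if $p\in\po$ forces the $\tau_\alpha$
to be nonzero and pairwise orthogonal, then by elementarity $p=j(p)$ forces in
$\po'$ that $\tau$ is nonzero and orthogonal to each $\tau_\alpha$.
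\qed

Build an increasing chain $\pair{\po_\xi:\xi\le\ka^+}$ of ccc orders, each a
complete suborder of the later ones, with $|\po_\xi|\le\ka$ for $\xi<\ka^+$.
At limits take unions, which preserves the ccc \cite{ST}. At successor stages
alternate between two kinds of step. In the first, follow $\po_\xi$ by a ccc
order of size at most $\ka$, as in the usual consistency proof for MA. In the
second, apply Lemma \ref{kill} to a $\ka$-sequence of nice $\po_\xi$-names.
Since $\ka^\om=\ka$ and $2^\ka=\ka^+$, the usual bookkeeping handles all
instances of both kinds.

The extension by $\po_{\ka^+}$ satisfies MA and $\cc=\ka^+$. Any orthogonal
family of size $\ka$ in it has a one-to-one enumeration given by a sequence of
nice $\po_\xi$-names for some $\xi<\ka^+$. That sequence was treated at a
later stage, where a nonzero sequence orthogonal to the whole family was
added. Thus $\ka\notin S$ in the extension, and (b) holds there.
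\qed

\bigskip
\begin{center}
Open Questions.
\end{center}

\begin{enumerate}
\item Can $F_\sigma$ be replaced by Borel in clauses (c) and (d) of Theorem
\ref{char}?

\item What is the least size of a maximal orthogonal family which is disjoint
from $l_2$? By \cite[Theorem 5]{MS} it is $\cc$ under MA($\sigma$-centered).

\item Let $a$ be an envelope tending to $0$. Is there a perfect maximal
orthogonal family whose members satisfy $|x(n)|\le a(n)$ for every $n$,
without exception?
\end{enumerate}

\end{document}
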